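\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25truemm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{definition}{Definition}[section]
\newtheorem*{definition*}{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\SV}{\mathsf{SVir}}
\newcommand{\Fq}{\mathsf{F}_q}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newcommand{\vev}[1]{\langle #1\rangle}

\title{A $q$-Deformation of the Pure $N=1$ Super Virasoro Algebra\\ from the Quantum Toroidal $\fgl_2$}
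\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ohkubo obtained from the quantum toroidal $\fgl_2$ algebra two currents which deform the direct sum of a free fermion algebra and the $N=1$ super Virasoro algebra, and he posed the problem of removing the fermion. We solve this problem in the Neveu--Schwarz and Ramond sectors. The resulting algebra has one even current, one odd current and four quadratic relations. We realize it by one boson and one fermion, construct its screening currents, and prove a PBW theorem and a Kac determinant formula. Its relations degenerate to those of the super Virasoro algebra. We also show that the simplest of Ohkubo's relations imply all the others.
\end{abstract}

\section{Introduction}

The $q$-deformed Virasoro algebra \cite{SKAO} appears when a Heisenberg algebra is removed from a tensor product of two Fock representations of the quantum toroidal $\fgl_1$ algebra \cite{FHSSY}. Ohkubo \cite{O} carried out this reduction for $\fgl_2$ and obtained two currents $W_1(z)$, $W_2(z)$. They deform $\mathsf F\oplus\SV$, the direct sum of a free fermion algebra and the $N=1$ super Virasoro algebra, which underlies the AGT correspondence on $\C^2/\Z_2$ \cite{BBFLT}. His main theorem is a list of quadratic relations among the $W_i(z)$ and certain fused currents $\mathcal T(\xi;z)$. He left three problems open: to remove $\mathsf F$ and deform $\SV$ itself, to study highest weight modules, and to treat the Ramond sector.

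The first problem is older. Konno \cite{Ko} and Jimbo, Konno, Odake and Shiraishi \cite{JKOS} predicted deformed extended Virasoro algebras screened by the level $k$ currents of $U_{q,p}(\widehat{\mathfrak{sl}}_2)$, with $k=2$ corresponding to $\SV$. See also \cite{Od}. A deformation of the $N=2$ algebra was found in \cite{AHKS}. For $N=1$ we know of no earlier presentation of such an algebra by generators and relations.

In this paper we address all three problems. Let $q,d\in\C^\times$. Our only standing assumption is that $q^{2n}\neq-1$ for all $n\ge1$. Put $q_1=d/q$ and $q_3=1/(qd)$, and fix square roots of $q,q_1,q_3$ with $q_1^{1/2}q_3^{1/2}=q^{-1}$. Let $\epsilon=\frac12$ in the Neveu--Schwarz (NS) sector and $\epsilon=0$ in the Ramond (R) sector. Set
\begin{gather*}
\gamma_n=\frac{d^n+d^{-n}}{q^n+q^{-n}},\quad \nu_r=q^{2r}+q^{-2r},\quad \gamma=\gamma_1,\quad \nu=\nu_{1/2},\quad
\delta_q(x)=\sum_{r\in\Z+\epsilon}\nu_rx^r,\\
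f(x)=\exp\Big(-\sum_{n>0}\gamma_n\frac{x^n}{n}\Big),\quad
g(x)=\exp\Big(\sum_{n>0}\gamma_n^2\frac{x^n}{n}\Big),\quad
k(x)=\exp\Big(\sum_{n>0}\frac{\gamma_n^2-1}{\nu_n}\frac{x^n}{n}\Big),
\end{gather*}
and $\rho(x)=x^{-1/2}f(x)$. We write $\chi(z)=z^{1/2}W_1(z)$ and $X(z)=z^{1/2}W_2(z)$. The relations of \cite[Proposition 5.1]{O} then read
\begin{gather}
[\chi(z),\chi(w)]_+=[X(z),X(w)]_+=\delta_q(w/z),\label{W1}\\
\rho(w/z)\,\chi(z)X(w)=\rho(z/w)\,X(w)\chi(z).\label{W2}
\end{gather}
Let $\cW$ be the algebra defined by \eqref{W1} and \eqref{W2}, with odd generators $\chi_r,X_r$ ($r\in\Z+\epsilon$). Let $\Fq$ be the Clifford algebra generated by the $\chi_r$. The condition on $q$ says that $\Fq$ is nondegenerate in both sectors.

To define the new algebra, put $x=w/z$ and $y=x^{1/2}$. Let $F(y)=(F_{ja}(y))_{j,a=0,1}$ be the matrix of power series in $y$ which solves
\begin{equation}\label{Feq}
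F(y/q)\,\mathsf P\,F(qy)^{\mathrm t}=g(x)K(y),\qquad \mathsf P=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
In the NS sector the data are
\[
F(0)=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
K=\begin{pmatrix}y&1+q^2x^2\\ 1+q^{-2}x^2&\nu^2y\,(x+\gamma^2(1-x)^2)\end{pmatrix},\quad
f_\pm(y)=y^{-1/2}k(x)f(\pm y).
\]
In the R sector they are
\begin{gather*}
F(0)=\begin{pmatrix}1&\frac14\\ \gamma-1&\frac{\gamma+1}4\end{pmatrix},\quad
K=\frac12\begin{pmatrix}1+x&\gamma(1-x)(1-q^2x)\\ \gamma(1-x)(1-q^{-2}x)&(\gamma^2-1)(1-x)^2(1+x)\end{pmatrix},\\
f_+(y)=y^{-1}k(x)f(y)f(-y),\qquad f_-(y)=k(x).
\end{gather*}
If $F_n$ is the coefficient of $y^n$ and $Z=F_n\mathsf PF(0)^{\mathrm t}$, then \eqref{Feq} gives $q^{-n}Z+q^nZ^{\mathrm t}$ in terms of lower coefficients. This determines $F$ when $q$ is not a root of unity. Proposition \ref{prop:two} shows that the solution exists and that its coefficients are regular at all the $q$ we allow.

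\begin{definition*}
The algebra $\SV_{q,d}$ is generated by an even current $T(z)=\sum_{n\in\Z}T_nz^{-n}$ and an odd current $G(z)=\sum_{r\in\Z+\epsilon}G_rz^{-r}$, subject to
\begin{align}
F_{00}(y)G(z)G(w)+F_{01}(y)T(z)T(w)+(z\leftrightarrow w)&=\delta_q(x),\label{R0}\\
y^{-1}\big\{F_{10}(y)G(z)G(w)+F_{11}(y)T(z)T(w)\big\}+(z\leftrightarrow w)&=2\epsilon\nu\,\delta_q(x),\label{R1}\\
f_\pm(y)\big\{T(z)G(w)\pm G(z)T(w)\big\}+(z\leftrightarrow w)&=0.\label{Rpm}
\end{align}
Here $(z\leftrightarrow w)$ is the whole preceding expression with $z$ and $w$ exchanged.
\end{definition*}

The relations contain infinite sums. We read them on \emph{admissible} modules. These are super vector spaces $M=\bigoplus_{N\in\frac12\Z_{\ge0}}M_N$ on which a generator of index $m$ maps $M_N$ to $M_{N-m}$. Our results are as follows.

\begin{theorem*}
The following hold in both sectors.
\begin{enumerate}
\item $\cW$ is the graded tensor product of $\Fq$ and $\SV_{q,d}$, in the sense that admissible modules over the two are the same. The identification is $X(z)=\Phi_1(z)T(z)+\Phi_0(z)G(z)$, where $\Phi_0,\Phi_1$ are built from $\chi$ alone (Theorem \ref{thm:dec}).
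\item $\SV_{q,d}$ is realized by one boson and one fermion (Corollary \ref{cor:ff}).
\item Its Verma modules $M(\lambda)$ have PBW bases. The Kac determinant at level $N$ is the product \eqref{Kac}, whose main factor is
\[
\prod_{\substack{r,s\ge1\\ r+s+1\equiv2\epsilon\ (\mathrm{mod}\ 2)}}
\Big(\lambda^2-\big(q_1^{r/2}q_3^{s/2}+q_1^{-r/2}q_3^{-s/2}\big)^2\Big)^{\dim M(\lambda)_{N-rs/2}}.
\]
\item For $q_1=e^\hbar$, $q_3=e^{-\beta\hbar}$ and $\hbar\to0$, the relations degenerate to those of $\SV$ with central charge $\frac32-3(1-\beta)^2/\beta$ (Theorem \ref{thm:lim}).
\item If $\gamma_n^2\ne1$ for all $n\geq1$, every relation valid in the free field realization of $\cW$ follows from \eqref{W1} and \eqref{W2}. This includes the whole main theorem of \cite{O} (Corollary \ref{cor:complete}).
\end{enumerate}
\end{theorem*}

That a free fermion can be factored out of a current algebra is the observation of Goddard and Schwimmer \cite{GS}. The difficulty here is that \eqref{W2} is an exchange relation, so the fermion cannot simply be subtracted from $X$. We absorb it into the operators $\Phi_a$, which are relatives of the fermionic vertex operators of the Ising model \cite{FJMMN} and of level two $U_q(\widehat{\mathfrak{sl}}_2)$ modules \cite{Ha}. We compute their two-point functions by bosonizing two copies of the fermion, a device going back to \cite{ZI}. For the determinant we follow the usual plan of screening operators and a degree count. See \cite{KM,MR} for $\SV$ and \cite{SKAO,BP} for the deformed Virasoro algebra.

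We do not have a closed formula for the matrix $F$, only the recursion above. We also do not identify the singular vectors with symmetric functions.

Section \ref{sec:main} constructs $\Phi_a$, $T$ and $G$, and Section \ref{sec:quad} derives the quadratic relations. Section \ref{sec:scr} treats the screening currents, Section \ref{sec:hw} the highest weight modules, and Section \ref{sec:lim} the limit. The two-point functions are computed in Appendix \ref{app}.

\section{Derivation of the main operators}\label{sec:main}

\subsection{Free field realization of $\cW$}

Take two commuting bosons with
\[
[a_n,a_m]=n\delta_{n+m,0},\quad [a_0,Q]=1,\qquad [b_n,b_m]=n(1-\gamma_n^2)\delta_{n+m,0}\quad(n,m\neq0).
\]
Let $\cH$ be the sum of the Fock spaces of $a$ with vacua $|c\rangle$ of charge $a_0=c\in\Z+\frac12-\epsilon$. Let $\cB=\C[b_{-1},b_{-2},\dots]$. The vector $v=|\frac12-\epsilon\rangle$ is even and has degree $0$, and $e^{Q}$ is odd. Set
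\begin{gather*}
\Psi^\pm(z)=e^{\pm Q}z^{\pm a_0+\frac12}\no{\exp\Big(\mp\sum_{n\ne0}\frac{a_n}{n}z^{-n}\Big)},\qquad
V^\pm(z)=e^{\pm Q}z^{\pm a_0+\frac12}\no{\exp\Big(\mp\sum_{n\ne0}\frac{\gamma_na_n}{n}z^{-n}\Big)},\\
\Lambda^\pm(z)=\no{\exp\Big(\mp\sum_{n\ne0}\frac{b_n}{n}z^{-n}\Big)}.
\end{gather*}
By the boson--fermion correspondence, the modes of $\Psi^\pm$ form a charged fermion with $[\Psi^+_r,\Psi^-_s]_+=\delta_{r+s,0}$, and $\cH$ is its Fock space. Hence
\[
\chi(z)=\Psi^+(z/q)+\Psi^-(qz),\qquad \eta(z)=i\big(\Psi^+(qz)-\Psi^-(z/q)\big)
\]
are two anticommuting copies of $\Fq$. Together they generate all the $\Psi^\pm_r$. For $\kappa\in\C^\times$ put
\begin{equation}\label{Xff}
X(z)=\kappa X_+(z)+\kappa^{-1}X_-(z),\qquad X_\pm(z)=V^\mp(q^{\mp1}z)\Lambda^\pm(q^{\mp1}z).
\end{equation}
In the NS sector this is the realization of \cite{O}, with $h^\perp_{1,n}=a_n$ and $h^\perp_{2,n}=b_n-\gamma_na_n$, up to conjugation by an operator $\mathrm{const}^{a_0}$.

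We check that it gives a $\cW$-module in both sectors. The currents $V^\mp\Lambda^\pm$ form the charged fermion of the boson $b_n-\gamma_na_n$, which gives \eqref{W1}. For $\mu,\tau=\pm1$ we have
\begin{equation}\label{PsiV}
\begin{aligned}
\Psi^\mu(u)V^\tau(w)&=\rho(w/u)^{\mu\tau}\no{\Psi^\mu(u)V^\tau(w)},\\
V^\tau(w)\Psi^\mu(u)&=\rho(u/w)^{\mu\tau}\no{\Psi^\mu(u)V^\tau(w)},
\end{aligned}
\end{equation}
where the normal product has zero mode part $e^{(\mu+\tau)Q}(u^\mu w^\tau)^{a_0+(\mu+\tau)/2}$. Moreover,
\begin{equation}\label{rhorho}
\rho(qx)\rho(x/q)=x+x^{-1}-d-d^{-1}
\end{equation}
is invariant under $x\mapsto1/x$. It follows that \eqref{W2} holds with $X(w)$ replaced by either $V^\mp(q^{\mp1}w)$. Replacing $q$ by $q^{-1}$, it also holds for the pairs $\eta(z)$, $V^\mp(q^{\pm1}w)$.

\subsection{Decoupling of the fermion}

Let $M$ be an admissible $\Fq$-module. In the NS sector we put $\chi_0=0$. In the R sector $\chi_0^2=1$. The operator $\pi=\prod_{r>0}\chi_r\chi_{-r}/\nu_r$ projects onto $M^0=\bigcap_{r>0}\ker\chi_r$, and $M=\bigoplus_I\chi_{-I}M^0$. Here $I$ runs over finite sets of positive indices, and $\chi_{\pm I}$ are the corresponding products. We write $\vev{Y}=\pi Y\pi$, regarded as an operator on $M^0$.

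Let $\widehat{\mathsf F}_q$ be spanned by the homogeneous, possibly infinite, linear combinations of the elements $\chi_{-I}\pi\chi_J$ and $\chi_{-I}\chi_0\pi\chi_J$. Let $\mathsf C$ be the supercommutant of $\Fq$ on $M$. Restriction identifies $\mathsf C$ with the operators on $M^0$ which supercommute with $\chi_0$. In the R sector every operator on $M^0$ is uniquely $Z+\chi_0Z'$ with $Z,Z'\in\mathsf C$.

\begin{definition}
A homogeneous operator series $Y=Y(w_1,\dots,w_n)$ of parity $|Y|$ is an \emph{$n$-point intertwiner} if
\begin{equation}\label{int}
\prod_{j}\rho(w_j/u)\;\chi(u)\,Y=(-1)^{n+|Y|}\prod_{j}\rho(u/w_j)\;Y\chi(u).
\end{equation}
\end{definition}

Thus \eqref{W2} says that $X(w)$ is an odd one-point intertwiner. A product $Y(z)Y'(w)$ of one-point intertwiners is a two-point intertwiner.

\begin{lemma}\label{lem:red}
An $n$-point intertwiner is determined by the operators $\vev{\chi_IY\chi_{-J}}$ with $I\subset(0,\frac n2]$ and $J\subset(0,\frac n2)$.
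\end{lemma}

\begin{proof}
The coefficients of \eqref{int} in $u$ are
\begin{equation}\label{modes}
\sum_{j\ge0}\phi_j\,\chi_{s-j}Y=(-1)^{n+|Y|}w_1\cdots w_n\sum_{j\ge0}\bar\phi_j\,Y\chi_{s-n+j},
\end{equation}
where $\phi_j,\bar\phi_j$ are Laurent polynomials in the $w_i$ and $\phi_0=\bar\phi_0=1$. Call the sum of all elements of $I$ and $J$ the weight of $\vev{\chi_IY\chi_{-J}}$. If $I$ contains some $s>n/2$, then \eqref{modes} expresses this operator through operators of smaller weight. If $J$ contains some $s\ge n/2$, use \eqref{modes} with $n-s$ in place of $s$. Each resulting term has smaller weight, or equal weight and a smaller set $J$. Factors $\chi_0$ can be moved outside the bracket. Induction determines all $\vev{\chi_IY\chi_{-J}}$, and hence $Y$.
\end{proof}

\begin{definition}
For an odd one-point intertwiner $Y(w)$, define currents in $\mathsf C$ by
\[
T_Y(w)=w^{-\epsilon}\vev{[\chi_\epsilon,Y(w)]_+},\qquad G_Y(w)=\vev{Y(w)}-\tfrac12\chi_0T_Y(w).
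\]
The main operators of this paper are $T=T_X$ and $G=G_X$.
\end{definition}

\begin{proposition}\label{prop:Phi}
There are unique one-point intertwiners $\Phi_0(w)$ (even) and $\Phi_1(w)$ (odd), with coefficients in $\widehat{\mathsf F}_q$, such that $\vev{\Phi_0(w)}=1$ and $\vev{[\chi_\epsilon,\Phi_1(w)]_+}=w^\epsilon$. Every odd one-point intertwiner satisfies
\begin{equation}\label{decomp}
Y(w)=\Phi_1(w)T_Y(w)+\Phi_0(w)G_Y(w).
\end{equation}
If $\Phi'_a$ denotes $\Phi_a$ built from $\eta$, then on $\cH$
\begin{equation}\label{VPhi}
V^\pm(w)=\Phi_1(q^{\mp1}w)\Phi'_0(q^{\pm1}w)\mp i\,\Phi_0(q^{\mp1}w)\Phi'_1(q^{\pm1}w).
\end{equation}
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:red} and parity. For existence take $Y(w)=V^\pm(q^{\pm1}w)$ on $\cH$, where $\mathsf C$ is the completed algebra of $\eta$. Since $Y$ is an intertwiner for $\eta$ at the point $q^{\pm2}w$, so are $T_Y$ and $G_Y$.

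It remains to check their normalization. In the NS sector,
\[
\langle0|\chi_{1/2}Y|0\rangle=w^{1/2},\qquad \langle0|\eta_{1/2}Y|0\rangle=\mp i(q^{\pm2}w)^{1/2}.
\]
In the R sector, the part of $Y$ acting within degree $0$ is $\Psi_0^\pm=\frac12(\chi_0\mp i\eta_0)$. In both cases $T_Y=\Phi'_0(q^{\pm2}w)$ and $G_Y=\mp i\Phi'_1(q^{\pm2}w)$, with $\Phi'_a$ normalized as required. This proves existence.

The two sides of \eqref{decomp} are intertwiners with the same $T_Y$ and $G_Y$, so they agree by Lemma \ref{lem:red}. Formula \eqref{VPhi} is a special case.
\end{proof}

We record some properties of $\Phi_a$. By the proof of Lemma \ref{lem:red}, its coefficients are polynomials in the $\gamma_n$ and $\nu_r^{\pm1}$. The lowest cases of \eqref{modes} give
\begin{equation}\label{low}
\begin{aligned}
&\text{NS:}&&\vev{\Phi_1(w)\chi_{-1/2}}=w^{-1/2},\\
&\text{R:}&&\vev{\chi_1\Phi_0(w)}=(\gamma-1)w\chi_0,\qquad \vev{\chi_1\Phi_1(w)}=\tfrac12(\gamma+1)w.
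\end{aligned}
\end{equation}
The anti-automorphism $\omega:\chi_r\mapsto\chi_{-r}$ preserves \eqref{int} if $w$ is inverted. By uniqueness and \eqref{low},
\begin{equation}\label{omega}
\omega(\Phi_a(w))=\Phi_a(1/w).
\end{equation}
For $d=q$ we have $\rho(x)=x^{-1/2}-x^{1/2}$, and one checks directly that
\begin{equation}\label{dq}
\Phi_0(w)=1,\qquad \Phi_1(w)=\sum_r\nu_r^{-1}\chi_rw^{-r}\qquad(d=q).
\end{equation}

\section{Quadratic relations}\label{sec:quad}

Put $\Phi_{ab}=\Phi_a(z)\Phi_b(w)$ and $\Omega_\pm=\Phi_{10}\mp\Phi_{01}$. The structure functions of the introduction are their two-point functions. The following is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:two}
In both sectors $\vev{\Phi_{aa}}=F_{0a}(y)$. In the NS sector,
\[
\vev{\chi_{1/2}\Phi_{aa}\chi_{-1/2}}=y^{-1}F_{1a},\qquad
\vev{\chi_{1/2}\Omega_\pm}=(zw)^{1/4}f_\pm,\qquad
\vev{\Omega_\pm\chi_{-1/2}}=\mp(zw)^{-1/4}f_\pm .
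\]
In the R sector,
\begin{gather*}
\vev{\chi_1\Phi_{aa}}=zF_{1a}\chi_0,\qquad \vev{\Omega_+}=0,\qquad \vev{\Omega_-}=f_-\chi_0,\\
\vev{\chi_1\Omega_+}=(zw)^{1/2}f_+,\qquad \vev{\chi_1\Omega_-}=\gamma(z+w)f_- .
\end{gather*}
In particular, the coefficients of $F$ are polynomials in the $\gamma_n$ and $\nu_r^{\pm1}$.
\end{proposition}

\begin{theorem}\label{thm:dec}
Let $M$ be an admissible $\Fq$-module. The formula
\begin{equation}\label{XTG}
X(w)=\Phi_1(w)T(w)+\Phi_0(w)G(w)
\end{equation}
is a bijection between the actions of $\SV_{q,d}$ on $M$ which supercommute with $\Fq$ and the extensions of $M$ to a $\cW$-module. Its inverse is $X\mapsto(T_X,G_X)$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:Phi}, \eqref{XTG} is a bijection between pairs of currents $T,G$ in $\mathsf C$ and odd currents $X$ satisfying \eqref{W2}. It remains to show that
\[
Y=[X(z),X(w)]_+-\delta_q(w/z)
\]
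vanishes if and only if \eqref{R0}--\eqref{Rpm} hold.

The series $\delta_q(w/z)$ is a sum of delta functions supported at $z=q^{\pm2}w$. There $\rho(z/u)\rho(w/u)=\rho(u/z)\rho(u/w)$ by \eqref{rhorho}. So $\delta_q(w/z)$ is a two-point intertwiner, and therefore $Y$ is one too. We have
\[
X(z)X(w)=\Phi_{00}\,G(z)G(w)+\Phi_{11}\,T(z)T(w)+\frac12\sum_\pm\Omega_\pm\big\{T(z)G(w)\pm G(z)T(w)\big\}.
\]
Let $R_0,R_1,R_\pm$ be the differences of the two sides of \eqref{R0}, \eqref{R1}, \eqref{Rpm}. In the NS sector, Proposition \ref{prop:two} and parity give
\begin{gather*}
\vev Y=R_0,\qquad \vev{\chi_{1/2}Y\chi_{-1/2}}=R_1,\\
\vev{\chi_{1/2}Y}=\tfrac12(zw)^{1/4}(R_++R_-),\qquad \vev{Y\chi_{-1/2}}=\tfrac12(zw)^{-1/4}(R_+-R_-).
\end{gather*}
In the R sector they give
\[
\vev Y=R_0+\tfrac12\chi_0R_-,\qquad
\vev{\chi_1Y}=(zw)^{1/2}\big(\chi_0R_1+\tfrac12R_+\big)+\tfrac12\gamma(z+w)R_- .
\]
These are exactly the operators which determine $Y$ in Lemma \ref{lem:red}. They all vanish if and only if $R_0=R_1=R_\pm=0$.
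\end{proof}

Let $\cF_\kappa=(\cH\otimes\cB)^0$. It has a basis of monomials in $b_{-n}$ ($n>0$) and $\eta_{-r}$ ($r\ge0$) applied to $v$. Combining the theorem with \eqref{Xff} and \eqref{VPhi}, we obtain the following.

\begin{corollary}\label{cor:ff}
The algebra $\SV_{q,d}$ acts on $\cF_\kappa$ by $T=\kappa T^++\kappa^{-1}T^-$ and $G=\kappa G^++\kappa^{-1}G^-$, where
\[
T^\pm(z)=\Phi'_0(q^{\mp2}z)\Lambda^\pm(q^{\mp1}z),\qquad G^\pm(z)=\pm i\,\Phi'_1(q^{\mp2}z)\Lambda^\pm(q^{\mp1}z).
\]
We have $T_0v=(\kappa+\kappa^{-1})v$, and in the R sector $G_0v=\frac i2(\kappa-\kappa^{-1})\eta_0v$.
\end{corollary}

These operators are invariant under $d\mapsto1/d$, which exchanges $q_1$ and $q_3$.

\section{Screening currents}\label{sec:scr}

The screening currents of \cite{O,Ze} are sums of two exponentials. For $\SV_{q,d}$ we use the fermion $\eta$ times a single exponential, as in the undeformed theory \cite{KM} and as anticipated in \cite{Ko}. In this section we assume that $q_3$ is not a root of unity.

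\begin{definition}
Set
\[
S(w)=\eta(w)E(w)=\sum_{m\in\Z+\epsilon}S_mw^{-m},\qquad
E(w)=\no{\exp\Big(-\sum_{n\ne0}e_n\frac{b_n}{n}w^{-n}\Big)},\qquad e_n=\frac{q^n+q^{-n}}{q_3^n-q_3^{-n}}.
\]
\end{definition}

A second current is obtained by exchanging $q_1$ and $q_3$. We will use the identities
\begin{equation}\label{en}
e_n(1-\gamma_n^2)=\frac{q_1^n-q_1^{-n}}{q^n+q^{-n}}=d^n-q^n\gamma_n=q^{-n}\gamma_n-d^{-n}.
\end{equation}

\begin{proposition}\label{prop:scr}
If $\kappa=q_1^{-1/2}q_3^{-m}$, then $S_m:\cF_\kappa\to\cF_{q_1\kappa}$ commutes with $T(z)$ and anticommutes with $G(z)$.
\end{proposition}

\begin{proof}
Write $S=i(S^+-S^-)$ with $S^\pm(w)=\Psi^\pm(q^{\pm1}w)E(w)$, and put $t=z/w$. By \eqref{en}, the contraction of $E(w)\Lambda^+(z)$ is $(1-dt)/f(qt)$, and that of $\Lambda^+(z)E(w)$ is $(1-1/(dt))/f(1/(qt))$. Together with \eqref{PsiV} and \eqref{rhorho}, this gives the contractions
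\begin{align*}
S^\mp(w)X_\pm(z)&:\ t^{-1/2}(1-q_1^{\pm1}t),& X_\pm(z)S^\mp(w)&:\ t^{1/2}(1-q_1^{\mp1}/t),\\
S^\pm(w)X_\pm(z)&:\ \frac{q^{\mp1}t^{1/2}}{1-q_3^{\pm1}t},& X_\pm(z)S^\pm(w)&:\ \frac{q^{\pm1}t^{-1/2}}{1-q_3^{\mp1}/t}.
\end{align*}
Hence $S^\mp X_\pm+q_1^{\pm1}X_\pm S^\mp=0$. With $\delta(t)=\sum_{n\in\Z}t^n$, we also get
\[
S^\pm(w)X_\pm(z)+q_1^{\pm1}X_\pm(z)S^\pm(w)=q^{\mp1}t^{1/2}\,\delta(q_3^{\pm1}t)\,\no{S^\pm(w)X_\pm(z)}.
\]
The zero mode part of the normal product is $q^{2a_0}t^{\mp a_0}$. At $w=q_3^{\pm1}z$ its oscillator part $O(z)$ is the same for both signs, because
\[
d^n-q^n\gamma_n=q^{-n}\gamma_n-d^{-n},\qquad e_nq_3^{-n}+q^n=e_nq_3^n-q^{-n}.
\]
Let $X_\kappa$ denote the current \eqref{Xff}. Taking the coefficient of $w^{-m}$, we find
\[
S_mX_\kappa(z)+X_{q_1\kappa}(z)S_m=i\big(\kappa q_1^{1/2}q_3^m-\kappa^{-1}q_1^{-1/2}q_3^{-m}\big)z^mq_1^{-a_0}O(z)=0.
\]
Since $S_m$ is an odd element of $\mathsf C$, the claim follows from \eqref{XTG}.
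\end{proof}

Put $\kappa_{r,s}=q_1^{r/2}q_3^{s/2}$ and $\lambda_{r,s}=\kappa_{r,s}+\kappa_{r,s}^{-1}$. Let $\mathcal P$ be the set of pairs of positive integers $(r,s)$ with $r+s+1\equiv2\epsilon\pmod 2$. To avoid contour integrals, we compose screening operators only for a Zariski dense set of parameters.

\begin{proposition}\label{prop:sing}
Let $(r,s)\in\mathcal P$ with $r\le s$. Let $q_3^{1/2}=t$ and $q_1^{1/2}=t^{-\ell}$, where $t>1$ is real and $\ell$ is a positive odd integer. Then there is a map $\cF_{\kappa_{-r,s}}\to\cF_{\kappa_{r,s}}$ of degree $rs/2$ which supercommutes with $\SV_{q,d}$ and does not annihilate $v$.
\end{proposition}

\begin{proof}
Put $m_j=\ell\big(j-\frac{r-1}2\big)-\frac s2\in\Z+\epsilon$ for $0\le j<r$. Proposition \ref{prop:scr} applies to each factor of $S_{m_{r-1}}\cdots S_{m_0}$, and $\sum m_j=-rs/2$. The image of $v$ is the constant term of
\[
\prod_jw_j^{m_j}\prod_{j<l}\prod_{|c|\le(\ell-1)/2}\Big(1-q_3^{2c}\frac{w_j}{w_l}\Big)\;
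\eta(w_{r-1})\cdots\eta(w_0)\exp\Big(-\sum_{n>0}\frac{e_nb_{-n}}{n}\sum_jw_j^n\Big)v,
\]
where the contraction of $E$ with itself is computed from \eqref{en}.

Take the component along $\eta_{-\epsilon-r+1}\cdots\eta_{-\epsilon}$. This replaces the fermions by $\pm\prod_jw_j^\epsilon\prod_{j<l}(w_l-w_j)$. As all $e_n\ne0$, a suitable linear functional on $\cB$ turns the exponential into any given symmetric polynomial. We choose $(w_0\cdots w_{r-1})^{(s-r+1)/2-\epsilon}$, whose exponent is a nonnegative integer. Up to sign we are left with the constant term of
\[
\prod_{j<l}\prod_{c=0}^{(\ell-1)/2}\Big(q_3^{2c}+q_3^{-2c}-\frac{w_j}{w_l}-\frac{w_l}{w_j}\Big).
\]
On the torus $|w_j|=1$ this function is nonnegative and not identically zero. So its constant term is positive.
\end{proof}

\section{Highest weight modules}\label{sec:hw}

\subsection{Normal ordering}

Consider monomials $U_{m_1}\cdots U_{m_l}$, where each letter $U_m$ is $T_m$ or $G_m$. Call such a monomial \emph{ordered} if $m_1\le\dots\le m_l$ and, whenever two neighbours have the same index, the right one is a $T$.

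\begin{lemma}\label{lem:ord}
Fix $H$. On vectors of degree at most $H$, every monomial acts as a finite linear combination of ordered monomials. The coefficients are rational in $q,d$ and do not depend on the admissible module. The same holds if the right sides of \eqref{R0} and \eqref{R1} are replaced by $0$.
\end{lemma}

\begin{proof}
Each relation has the form $y^{-e}\sum_{j\ge0}y^jB_j(z,w)+(z\leftrightarrow w)=\text{scalar}$, with $e\in\{0,\frac12,1\}$. Here $B_j(z,w)=\sum B_j[n,m]z^{-n}w^{-m}$ is a combination of products of two currents. In modes,
\[
\sum_{j\ge0}\Big(B_j\big[n-\tfrac j2,\,m+\tfrac j2\big]+B_j\big[m+e-\tfrac j2,\,n-e+\tfrac j2\big]\Big)=\text{scalar}.
\]
For $n-m\ge e$, this expresses $B_0[n,m]$ through a scalar and products whose right index exceeds $m$.

In the NS sector, $B_0$ is $GG$ for $e=0$, $TT$ for $e=1$, and $TG\pm GT$ for $e=\frac12$. These cover all pairs which are not ordered. In the R sector with $n>m$, the four elements $B_0[n,m]$ span all four products, since $\det F(0)=\frac12$. For $n=m$ we have the two elements $G_nG_n+\frac14T_nT_n$ and $T_nG_n-G_nT_n$.

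Apply a monomial to a vector of degree $H$, and discard it if some intermediate degree is negative. Each rewriting step lowers, lexicographically, the following triple: the number of letters, the sum of the intermediate degrees, and the sum of the positions of the letters $G$ counted from the left. So the process terminates.
\end{proof}

\subsection{Kac determinant}

The Verma module $M(\lambda)$ is the universal admissible module generated by an even vector $v$ of degree $0$ with $T_0v=\lambda v$. A \emph{PBW monomial} is an ordered monomial with indices $\le0$ which does not contain $T_0$. The number $p(N)$ of those of degree $N$ is given by
\[
\sum_Np(N)t^N=\prod_{n\ge1}(1-t^n)^{-1}\prod_{r\in\Z_{\ge0}+\epsilon}(1+t^r).
\]
In the PBW monomials of degree $N$, the letters $T_{-n}$, $G_{-r}$ ($r>0$) and $G_0$ occur in total
\[
A_n=\sum_{j\ge1}p(N-jn),\qquad D_r=\sum_{j\ge1}(-1)^{j-1}p(N-jr),\qquad D_0=(\tfrac12-\epsilon)p(N)
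\]
times, respectively. Let $L$ be the total number of letters. Then
\begin{equation}\label{count}
L=D_0+\sum_{(r,s)\in\mathcal P}p(N-rs/2).
\end{equation}
Indeed, in the NS sector the negative terms of the $D_r$ cancel the $A_n$ with $n$ odd. In the R sector $A_n+D_n=2\sum_{j\text{ odd}}p(N-jn)$.

\begin{theorem}\label{thm:kac}
For every $\lambda$, the PBW monomials applied to $v$ form a basis of $M(\lambda)$. There is a unique bilinear form on $M(\lambda)$ such that $T_n^\dagger=T_{-n}$, $G_r^\dagger=G_{-r}$, $v$ has norm $1$, and even and odd vectors are orthogonal. Its determinant in the PBW basis of degree $N$ is
\begin{equation}\label{Kac}
\prod_{n\ge1}(\gamma_n^2-1)^{A_n}\prod_{0<r\in\Z+\epsilon}(-\nu_r)^{-D_r}\;\Big(1-\frac{\lambda^2}4\Big)^{D_0}
\prod_{(r,s)\in\mathcal P}\big(\lambda^2-\lambda_{r,s}^2\big)^{p(N-rs/2)}.
\end{equation}
\end{theorem}

The radical of the form is the maximal proper graded submodule. Hence $M(\lambda)$ is irreducible exactly when $\gamma_n^2\ne1$ for all $n\geq 1$, $\lambda^2\ne\lambda_{r,s}^2$ for all $(r,s)\in\mathcal P$, and, in the R sector, $\lambda^2\ne4$.

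For the proof, match each PBW monomial with a basis monomial of $\cF_\kappa$ by $T_{-n}\mapsto b_{-n}$ and $G_{-r}\mapsto\eta_{-r}$. Let $C_N(\kappa)$ be the matrix which expresses the PBW monomials of degree $N$, applied to $v\in\cF_\kappa$, in that basis. By Corollary \ref{cor:ff},
\[
\det C_N(\kappa)=c_+\kappa^L+\dots+c_-\kappa^{-L},
\]
where $c_\pm$ is the same determinant for the currents $T^\pm,G^\pm$.

\begin{lemma}\label{lem:lead}
The number $c_\pm$ is a product over all $L$ letters. A letter $T_{-n}$ contributes $\pm q^{\mp n}/n$, and a letter $G_{-r}$ ($r\ge0$) contributes $\pm iq^{\mp2r}/\nu_r$.
\end{lemma}

\begin{proof}
We first show that $c_+\ne0$ for every $d$. The currents $T^+,G^+$ satisfy the relations with right sides $0$, and $T_0^+v=v$. By Lemma \ref{lem:ord}, it suffices to show that they generate $\cF_\kappa$ from $v$. Let $\mathcal U$ be the subspace they generate. In the R sector $\mathcal U$ contains $\eta_0v$, which is proportional to $\chi_0v$, so $\mathcal U$ is stable under $\chi_0$. Hence in both sectors $\bigoplus_I\chi_{-I}\mathcal U$ is stable under $\chi$ and under $X_+=\Phi_1T^++\Phi_0G^+$.

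Suppose that a nonzero functional $\varphi$ on the degree $N$ part of $\cH\otimes\cB$ annihilates this space. Let $c$ be the least charge on which $\varphi\neq0$. Choose $m,n\ge N$ with $\frac12-\epsilon+m-n=c$, and apply $\varphi$ to
\[
\chi(u_1)\cdots\chi(u_m)X_+(w_1)\cdots X_+(w_n)v.
\]
Terms containing $\Psi^-$ have charge less than $c$ and do not contribute. After dividing by the contractions, we see that $\varphi$ annihilates
\[
\exp\Big(\sum_{j>0}\frac{q^{-j}}{j}\big\{a_{-j}\,p_j(u)+(b_{-j}-\gamma_ja_{-j})\,p_j(w)\big\}\Big)|c\rangle,
\]
where the $p_j$ are power sums. Those with $j\le N$ are algebraically independent. So $\varphi$ vanishes in charge $c$, a contradiction. The same argument with $X_-$ and the greatest charge gives $c_-\ne0$.

For fixed $q$, the number $c_\pm$ is a polynomial in $d+d^{-1}$ without zeros. It is therefore constant, and we may take $d=q$. Then the $b_n$ with $n>0$ act as zero and \eqref{dq} applies. Order the basis of $\cF_\kappa$ first by the degree in the bosons and then by the number of bosons. The matrix becomes triangular, with the stated diagonal entries.
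\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kac}]
\emph{The basis.} Let $\widetilde M$ be defined like $M(\lambda)$, but with no condition on $T_0v$. By Lemma \ref{lem:ord} it is spanned by the vectors $UT_0^jv$, with $U$ a PBW monomial. They are linearly independent, since $\widetilde M$ maps to every $\cF_\kappa$ and $\det C_N\not\equiv0$. So $\widetilde M$ is free over the polynomial ring generated by the endomorphism $v\mapsto T_0v$. Specializing this endomorphism to $\lambda$ gives the basis of $M(\lambda)$.

\emph{The form.} Give the Fock space the bilinear form with $b_n^\dagger=b_{-n}$, $\eta_r^\dagger=-\eta_{-r}$, $(v,v)=1$ and orthogonal monomial basis. We have $\Lambda^\pm(w)^\dagger=\Lambda^\mp(1/w)$, and \eqref{omega} gives $\Phi'_a(w)^\dagger=(-1)^a\Phi'_a(1/w)$. So this form is a contravariant pairing between $\cF_{1/\kappa}$ and $\cF_\kappa$. Its pullback is the required form on $M(\lambda)$, where $\lambda=\kappa+\kappa^{-1}$. Uniqueness is clear. If $\Gamma_N$ is the Gram matrix of the Fock form, the determinant to be computed is
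\begin{equation}\label{gram}
\det C_N(1/\kappa)\,\det\Gamma_N\,\det C_N(\kappa).
\end{equation}

\emph{The zeros.} We use induction on $N$. Let $(r,s)\in\mathcal P$ with $r\le s$ and $rs\le2N$. Take the parameters of Proposition \ref{prop:sing} with $\ell>4N$. Then $\gamma_n^2\ne1$ for all $n\geq1$. Also $\kappa_{-r,s}=t^{\ell r+s}$ differs from $1$ and from every $\kappa_{r',s'}^{\pm1}$ with $(r',s')\in\mathcal P$ and $r's'\le2N$. By induction, the form on $M(\lambda_{-r,s})$ is nondegenerate in degrees below $N$.

The kernel of the nonzero map $M(\lambda_{-r,s})\to\cF_{\kappa_{-r,s}}\to\cF_{\kappa_{r,s}}$ lies in the radical. So its image has dimension $p(N-rs/2)$ in degree $N$. This image is a submodule with no vector of degree $0$. It is therefore orthogonal to the submodule of $\cF_{1/\kappa_{r,s}}$ generated by $v$. As $\Gamma_N$ is invertible,
\[
\operatorname{corank}C_N(1/\kappa_{r,s})\ge p(N-rs/2).
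\]
This is a closed condition, and the parameters used are Zariski dense in the $(q_1^{1/2},q_3^{1/2})$-plane. So it holds identically. By the symmetry $q_1\leftrightarrow q_3$ it also holds for $r>s$.

Next, $\det C_N(-\kappa)=(-1)^L\det C_N(\kappa)$, and the $D_0$ columns containing $G_0$ are divisible by $\kappa-\kappa^{-1}$. For generic parameters the zeros we have found are distinct, and by \eqref{count} there are no others. Thus
\[
\det C_N(\kappa)=c_+(\kappa-\kappa^{-1})^{D_0}\prod_{(r,s)\in\mathcal P}\big(\kappa-\kappa^{-1}\kappa_{r,s}^{-2}\big)^{p(N-rs/2)}.
\]
It follows that \eqref{gram} equals $c_+c_-\det\Gamma_N\cdot(\lambda^2-4)^{D_0}\prod(\lambda^2-\lambda_{r,s}^2)^{p(N-rs/2)}$.

\emph{The constant.} By Lemma \ref{lem:lead}, the letters $T_{-n}$, $G_{-r}$ ($r>0$) and $G_0$ contribute $(\gamma_n^2-1)/n$, $-1/\nu_r$ and $-1/4$ to $c_+c_-\det\Gamma_N$. In addition, $\Gamma_N$ contributes the factorials of the multiplicities of the bosons. There are $p(N-jn)$ monomials containing $b_{-j}$ at least $n$ times. So these factorials multiply to $\prod_nn^{A_n}$ and cancel the factors $1/n$. This proves \eqref{Kac} for generic parameters, and by continuity for all.
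\end{proof}

\subsection{Completeness of the relations}

By Lemma \ref{lem:ord}, a linear combination $R$ of monomials acts in degrees at most $H$ as
\begin{equation}\label{exp}
R=\sum U^-\,c_{U^-,U^+}(T_0)\,U^+ .
\end{equation}
Here the $U^-$ are PBW monomials, the $c_{U^-,U^+}$ are polynomials, and the $U^+$ are ordered monomials with positive indices of sum $|U^+|\le H$.

\begin{lemma}\label{lem:uniq}
If $\gamma_n^2\neq1$ for all $n\geq1$, the polynomials in \eqref{exp} are determined by the action of $R$ on $M(\lambda)$ for generic $\lambda$.
\end{lemma}

\begin{proof}
Let $M(\lambda)$ be irreducible. By Lemma \ref{lem:ord}, a vector of degree $N$ annihilated by all $U^+$ with $|U^+|=N$ lies in the radical, so it is zero. By counting dimensions, the map $(U^+)_{|U^+|=N}:M(\lambda)_N\to\bigoplus M(\lambda)_0$ is bijective. Given $U^+$, choose $v'$ of degree $|U^+|$ with $U^+v'=v$ which is annihilated by the other monomials of that degree. Then
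\begin{equation}\label{rec}
\sum_{U^-}c_{U^-,U^+}(\lambda)\,U^-v=Rv'-\sum_{|\widetilde U^+|<|U^+|}U^-c_{U^-,\widetilde U^+}(T_0)\,\widetilde U^+v'.
\end{equation}
This determines the polynomials by induction on $|U^+|$.
\end{proof}

Call a homogeneous infinite combination of monomials \emph{locally finite} if, in each degree, all but finitely many of its terms pass through a negative degree.

\begin{corollary}\label{cor:complete}
Assume that $\gamma_n^2\neq1$ for all $n\geq1$. If a locally finite combination of monomials in $\chi_r,X_r$ vanishes in the realization \eqref{Xff} for all $\kappa$, then it vanishes on every admissible $\cW$-module.
\end{corollary}

\begin{proof}
Substitute \eqref{XTG} and expand in the elements $\chi_{-I}\pi\chi_J$ and $\chi_{-I}\chi_0\pi\chi_J$. Each coefficient is a locally finite expression in $T,G$ which vanishes on every $\cF_\kappa$. For generic $\kappa$ this module is a Verma module. By Lemma \ref{lem:uniq}, the expansion \eqref{exp} of each coefficient is zero.
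\end{proof}

The second formula of the main theorem of \cite{O} expresses the modes of $\mathcal T(\xi;z)$ as locally finite quadratic expressions in $W_1,W_2$. So all relations of that theorem hold on every admissible $\cW$-module of the NS sector. In particular, \eqref{W1} and \eqref{W2} alone produce the two commuting $q$-deformed Virasoro algebras.

\section{Limit $q_i\to1$}\label{sec:lim}

Fix $\beta\ne0$ and put $q_1^{1/2}=e^{\hbar/2}$, $q_3^{1/2}=e^{-\beta\hbar/2}$. Set $\sigma=\frac{1-\beta}{2\sqrt\beta}$ and $h_*=\frac{1-2\epsilon}{16}-\frac{\sigma^2}2$. Define rescaled generators by
\[
T_n=2\delta_{n,0}+2\beta\hbar^2(\mathsf L_n-h_*\delta_{n,0}),\qquad G_r=i\sqrt{2\beta}\,\hbar\,\mathsf G_r .
\]

\begin{theorem}\label{thm:lim}
Expand any monomial in $\mathsf L_n,\mathsf G_r$ in ordered monomials of these generators. Every coefficient is regular at $\hbar=0$. Its value there is the corresponding coefficient in the enveloping algebra of $\SV$ with central charge $C=\frac32-12\sigma^2$. In particular, the relations degenerate to
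\begin{gather*}
[\mathsf L_n,\mathsf L_m]=(n-m)\mathsf L_{n+m}+\tfrac C{12}(n^3-n)\delta_{n+m,0},\qquad
[\mathsf L_n,\mathsf G_r]=(\tfrac n2-r)\mathsf G_{n+r},\\
[\mathsf G_r,\mathsf G_s]_+=2\mathsf L_{r+s}+\tfrac C3(r^2-\tfrac14)\delta_{r+s,0}.
\end{gather*}
\end{theorem}

\begin{proof}
We first take the limit on $\cF_\kappa$. The numbers $\gamma_n=1+\frac12\beta n^2\hbar^2+\cdots$ and $\nu_r$ are even in $\hbar$. We may therefore write
\[
\eta_r=\sqrt{\nu_r}\,\psi_r,\qquad b_n=-\sqrt\beta\,n\hbar\,(1+O(\hbar^2))\,\tilde a_n,\qquad \kappa=e^{\sqrt\beta\hbar\tilde a_0},
\]
where $[\psi_r,\psi_s]_+=\delta_{r+s,0}$, $[\tilde a_n,\tilde a_m]=n\delta_{n+m,0}$, and $\tilde a_0$ is a number. Put $J(w)=\sum\tilde a_nw^{-n}$, $\psi(w)=\sum\psi_rw^{-r}$ and $\partial=w\frac{d}{dw}$. Then
\[
\kappa^{\pm1}\Lambda^\pm(w)=\no{\exp\big(\pm\sqrt\beta\hbar J(w)\big)}+O(\hbar^3).
\]
By \eqref{dq} at $q=1$, we have $\Phi'_1=\psi/\sqrt2+O(\hbar^2)$ and $\Phi'_0=1+\hbar^2\Theta+O(\hbar^4)$ for some $\Theta$. Since $\rho(x)=x^{-1/2}-x^{1/2}-\frac12\beta\hbar^2x^{1/2}/(1-x)+\cdots$, the order $\hbar^2$ of \eqref{int} is
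\[
(x^{-1/2}-x^{1/2})\,[\psi(u),\Theta(w)]=\frac\beta2\sum_{r\in\Z+1/2}x^r\,\psi(u),\qquad x=w/u.
\]
The current $\Theta=\frac\beta2\no{(\partial\psi)\psi}$ solves this equation and has $\vev\Theta=0$. By Lemma \ref{lem:red} it is the only such solution. Inserting these expansions in Corollary \ref{cor:ff}, we obtain
\begin{align*}
\sum\mathsf L_nw^{-n}&=\tfrac12\no{J^2}+\sigma\,\partial J+\tfrac12\no{(\partial\psi)\psi}+h_*+O(\hbar),\\
\sum\mathsf G_rw^{-r}&=J\psi+2\sigma\,\partial\psi+O(\hbar).
\end{align*}
At $\hbar=0$ this is the standard free field realization of $\SV$ with central charge $\frac32-12\sigma^2$ \cite{KM}.

For generic $\tilde a_0$ the limiting Fock module is an irreducible Verma module. This is seen from the leading terms $\mathsf L_n\sim\tilde a_0\tilde a_n$ and $\mathsf G_r\sim\tilde a_0\psi_r$ as $\tilde a_0\to\infty$. Now run the recursion \eqref{rec} on the Fock space with the rescaled generators. The matrices to be inverted are regular and invertible at $\hbar=0$. By induction, the values of each polynomial $c_{U^-,U^+}$ at the highest weight are regular at $\hbar=0$, and their limits obey the same recursion for $\SV$. Each polynomial has degree bounded independently of $\hbar$. Interpolation at finitely many values of $\tilde a_0$ gives the assertion for its coefficients.
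\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:two}}\label{app}

Here we define $F$ by the formulas of the proposition and verify \eqref{Feq}. The value of $F(0)$ follows from \eqref{low} and the normalization of $\Phi_a$. For a series $h(y)$ write $h^\flat=h(y/q)$ and $h^\sharp=h(qy)$, and put $\Xi=F^\flat\mathsf P(F^\sharp)^{\mathrm t}$. A series with constant term $1$ is determined by $h^\flat h^\sharp$. We have
\begin{equation}\label{kk}
k(x/q^2)k(q^2x)=(1-x)g(x),\qquad f^\flat f^\sharp=(1-dy)(1-y/d).
\end{equation}

We compute matrix elements of $Y=V^-(z)V^+(w)$ on $\cH$ in two ways. By \eqref{VPhi},
\begin{equation}\label{Yf}
Y=\Phi_{00}\Phi'_{11}+\Phi_{11}\Phi'_{00}-\tfrac i2\big(\Omega_-\Omega'_--\Omega_+\Omega'_+\big),
\end{equation}
where unprimed operators are taken at $(qz,w/q)$ and primed ones at $(z/q,qw)$. Normal ordering of the bosons gives
\begin{equation}\label{Yb}
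Y=g(x)\,y\,x^{a_0}\exp\Big(-\sum_{n>0}\frac{\gamma_na_{-n}}n(z^n-w^n)\Big)\exp\Big(\sum_{n>0}\frac{\gamma_na_n}n(z^{-n}-w^{-n})\Big).
\end{equation}
For expressions involving $Y$, the bracket denotes the compression to the degree $0$ part of $\cH$. We write $g$ for $g(x)$. By \eqref{omega}, $\omega$ sends $\Omega_\pm(z,w)$ to $\mp\Omega_\pm(1/w,1/z)$.

\subsection{The Neveu--Schwarz sector}

Write $\vev{\chi_{1/2}\Omega_\pm}=z^{1/2}h_\pm(y)$. Then $h_\pm(0)=1$, and applying $\omega$ gives $\vev{\Omega_\pm\chi_{-1/2}}=\mp w^{-1/2}h_\pm$. Put $H_\pm=h_\pm^\flat h_\pm^\sharp$. In terms of bosons,
\begin{align*}
\chi_{-1/2}|0\rangle&=q^{-1/2}|1\rangle+q^{1/2}|{-1}\rangle,&\langle0|\chi_{1/2}&=q^{-1/2}\langle1|+q^{1/2}\langle-1|,\\
\eta_{-1/2}|0\rangle&=i\big(q^{1/2}|1\rangle-q^{-1/2}|{-1}\rangle\big),&\langle0|\eta_{1/2}&=-i\big(q^{1/2}\langle1|-q^{-1/2}\langle-1|\big),\\
\chi_{-1/2}\eta_{-1/2}|0\rangle&=-i\nu a_{-1}|0\rangle,&\langle0|\eta_{1/2}\chi_{1/2}&=i\nu\langle0|a_1 .
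\end{align*}
In each line below, the middle expression comes from \eqref{Yf} and the last from \eqref{Yb}:
\begin{align*}
\vev Y&=\Xi_{00}=gy,\\
\vev{\chi_{1/2}Y\chi_{-1/2}}&=qy^{-1}\Xi_{10}=gy\,(x/q+q/x),\\
\vev{\eta_{1/2}Y\eta_{-1/2}}&=(qy)^{-1}\Xi_{01}=gy\,(qx+1/(qx)),\\
\vev{\eta_{1/2}\chi_{1/2}Y\chi_{-1/2}\eta_{-1/2}}&=x^{-1}\Xi_{11}=\nu^2gy\,\big(1+\gamma^2(1-x)^2/x\big),\\
\vev{\eta_{1/2}\chi_{1/2}Y}&=-\tfrac i2z(H_--H_+)=-i\nu\gamma gyz(1-x),\\
\vev{\chi_{1/2}Y\eta_{-1/2}}&=-\tfrac i2y^{-1}(H_-+H_+)=igy\,(x-1/x).
\end{align*}
The first four lines are \eqref{Feq}. Since $\nu\gamma=d+d^{-1}$, the last two give $H_\pm=g(1-x)(1\mp dy)(1\mp y/d)$. By \eqref{kk}, $h_\pm=k(x)f(\pm y)$, as claimed.

\subsection{The Ramond sector}

Applying $\omega$ gives $\vev{\Omega_+}=0$. Write $\vev{\Omega_-}=h(y)\chi_0$ and $\vev{\chi_1\Omega_\pm}=zh_\pm(y)$, and again put $H_\pm=h_\pm^\flat h_\pm^\sharp$. By \eqref{low}, $h(0)=h_+(0)=1$. In degree $0$ we have $\Sigma:=2a_0=i\chi_0\eta_0$ and $\Psi_0^\pm=\frac12(\chi_0\mp i\eta_0)$. Formula \eqref{Yf} gives
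\begin{align*}
\vev Y&=\Xi_{00}-\tfrac12h^\flat h^\sharp\,\Sigma,&
\vev{\chi_1Y}&=qz\big(\Xi_{10}\,\chi_0-\tfrac i2h_-^\flat h^\sharp\,\eta_0\big),\\
\vev{\eta_1Y}&\in q^{-1}z\,\Xi_{01}\,\eta_0+z\C[[y]]\chi_0,&
\vev{\eta_1\chi_1Y}&=iz^2\big(\Xi_{11}\Sigma-\tfrac12(H_--H_+)\big).
\end{align*}
With $\phi(u)=f(w/u)/f(z/u)$, formula \eqref{Yb} gives
\[
\vev{\Psi^\pm(u)Y}=\phi(u)^{\pm1}\Psi_0^\pm\vev Y,\qquad
\vev{\Psi^+(u)\Psi^-(u')Y}=\frac{(u'/u)^{1/2-a_0}}{1-u'/u}\,\frac{\phi(u)}{\phi(u')}\vev Y .
\]
Taking coefficients and using $\eta_1\chi_1=i\nu_1\Psi_1^+\Psi_1^-$, we obtain
\begin{align*}
\vev Y&=\tfrac12g\big\{(1+x)-(1-x)\Sigma\big\},\\
\vev{\chi_1Y}&=\tfrac12\gamma gz(1-x)\big\{(q-x/q)\chi_0-i(q+x/q)\eta_0\big\},\\
\vev{\eta_1Y}&=\tfrac12\gamma gz(1-x)\big\{i(1/q+qx)\chi_0+(1/q-qx)\eta_0\big\},\\
\vev{\eta_1\chi_1Y}&=-\tfrac i2\nu_1z^2\big\{\gamma^2(1-x)^2\Sigma+\gamma_2(1-x^2)\big\}\vev Y.
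\end{align*}
We compare the two lists, using $\nu_1(\gamma_2-\gamma^2)=2(\gamma^2-1)$. The terms in $\Xi$ give \eqref{Feq}. The remaining terms give
\begin{gather*}
h^\flat h^\sharp=g(1-x),\qquad h_-^\flat h^\sharp=\gamma g(1-x)(1+x/q^2),\\
H_--H_+=\tfrac12\nu_1g(1-x)\big\{\gamma_2(1+x)^2-\gamma^2(1-x)^2\big\}.
\end{gather*}
By \eqref{kk}, $h=k(x)$ and $h_-=\gamma(1+x)k(x)$. Then $H_-=\gamma^2g(1-x)(1+\nu_1x+x^2)$. Since $\nu_1\gamma_2=d^2+d^{-2}$, we get $H_+=g(1-x)(1-d^2x)(1-x/d^2)$. Hence $h_+=k(x)f(y)f(-y)$, which completes the proof. \qed

\end{document}
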